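\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.05in]{geometry}

\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\I}{\mathscr{I}}
\newcommand{\J}{\mathscr{J}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\Pol}{\mathscr{P}}
\newcommand{\Htwo}{\mathscr{H}^2}
\newcommand{\Je}{\mathscr{J}_{\mathrm{e},T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\pb}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\cl}{cl}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{A Short Proof of the Chaotic Representation Property\\ of Compensated-Covariation Stable Families of Martingales}
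\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Di Tella and Engelbert proved that a compensated-covariation stable family of square integrable martingales with deterministic predictable covariations has the chaotic representation property whenever its monomials are total in $L^2$. We give a short proof of this theorem in its full generality (Theorem \ref{thm:main}). A single induction, based on integration by parts, shows that the elementary iterated integrals span an algebra once deterministic functions of time are admitted as coefficients. After truncation of the initial values, every monomial is therefore a finite sum of iterated integrals, and the theorem follows. As applications, we show that the increments of the martingales always have moments of all orders and that, if the initial $\sigma$-field is trivial, the totality assumption is also necessary.
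\end{abstract}

\section{Introduction}

The expansion of random variables into chaoses goes back to Wiener \cite{Wi38}. It\^o gave it its present form, first for Gaussian random measures \cite{I51} and then for processes with independent increments \cite{I56}. Independence is not needed to define the chaoses: iterated integrals of deterministic kernels make sense for any square integrable martingale $X$ with $\pb XX_t=t$ (see Meyer \cite{M76}). They may, however, fail to span the whole $L^2$-space. When they do span it, one speaks of the \emph{chaotic representation property} (CRP).

\'Emery \cite{E89} established the CRP for certain Az\'ema martingales, and Nualart and Schoutens \cite{NS00} for the Teugels martingales of a L\'evy process with an exponential moment. Both arguments expand polynomials into iterated integrals and then use the density of polynomials. Jamshidian \cite{J05} carried this approach over to martingale representation for a larger class of semimartingales.

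A general criterion was found by Di Tella and Engelbert \cite[Theorem 5.8]{DE16}. Let $\X$ be a family of square integrable martingales such that, for all $X,Y\in\X$, the process $\pb XY$ is deterministic and $[X,Y]-\pb XY$ lies in $\X$. Their theorem says that $\X$ has the CRP if the monomials in $\X$ are total in $L^2$. To our knowledge, theirs is so far the only proof in this generality. It has two parts. First, two inductions show that stochastic integrals of monomials are sums of iterated integrals \cite[Proposition 4.2 to Corollary 4.4]{DE16}. Then these stochastic integrals are shown to be total by a further induction on orthogonality relations \cite[Lemma 5.1 to Proposition 5.7]{DE16}. The second part requires an enlargement of $\X$ by stopping, a combinatorial formula from \cite{DE15} for products of $m$ martingales, higher moment estimates and Fubini's theorem.

The aim of this paper is to replace both parts by one induction. The iterated integrals, viewed as processes, do not span an algebra, since a product of martingales is rarely a martingale. For a Brownian motion $W$, for instance, $W_t^2$ contains the term $t$, and $W_t^3$ contains a multiple of
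\[
\int_0^t W_s\,\mathrm ds=t\,W_t-\int_0^t s\,\mathrm dW_s .
\]
This suggests admitting deterministic functions of time as coefficients. We shall see that nothing more is needed: the enlarged space is an algebra. At the terminal time the coefficients are just numbers, so the enlargement produces no new random variables, and the theorem follows at once.

Several ingredients come from earlier work. The plan of expanding polynomials is that of \cite{E89,NS00}. The recursion \eqref{eq:product} below is the familiar quasi-shuffle rule for iterated It\^o integrals; see Gaines \cite{G94} and Curry, Ebrahimi-Fard, Malham and Wiese \cite{CEMW14}. The removal of a deterministic integrator by partial integration already occurs in the proof of \cite[Proposition 4.2]{DE16}. Closest to our Proposition \ref{prop:algebra} are the product formulas of Di Tella and Geiss \cite{DG20} and, for L\'evy processes, of Di Tella, Geiss and Steinicke \cite{DGS23}. These rest on the $m$-fold formula of \cite{DE15} in the quasi-left continuous case. Our contribution is to run the induction in the enlarged space, which makes that formula and the whole orthogonality argument unnecessary. The proof uses only textbook stochastic calculus. As in \cite{DE16}, the family may be uncountable, the predictable covariations may jump, and the initial values may be random and unbounded.

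Section \ref{sec:prel} fixes the notation, and Section \ref{sec:iter} introduces the iterated integrals and the CRP. The algebra property is proved in Section \ref{sec:algebra}, and the theorem is deduced in Section \ref{sec:crp}. Section \ref{sec:appl} contains two applications, which play no role in the proof.

\section{Definitions and Notation}\label{sec:prel}

We work on a complete probability space $(\Omega,\F,\Pbb)$ with a filtration $\mathbb F=(\F_t)_{t\in[0,T]}$ satisfying the usual conditions, where $0<T<\infty$. The space of c\`adl\`ag square integrable martingales is denoted by $\Htwo$, and the set of bounded Borel functions on $[0,T]$ by $\B$. A function of time is regarded as a deterministic, hence predictable, process. For a c\`adl\`ag process $U$, the process of left limits is $U_-$, with $U_{0-}:=0$. As in \cite{DE16}, the covariation and the predictable covariation are normalized by $[X,Y]_0=X_0Y_0$ and $\pb XY_0=0$.

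For a semimartingale $S$ and a locally bounded predictable process $H$, we write $H\cdot S_t:=\int_{(0,t]}H_u\,\mathrm dS_u$. This integral is bilinear, satisfies $H'\cdot(H\cdot S)=(H'H)\cdot S$, and is a Stieltjes integral if $S$ has finite variation. Apart from Doob's inequality, we need three standard facts from Jacod and Shiryaev \cite{JS03}.

First, if $X\in\Htwo$, then
\begin{equation}\label{eq:isometry}
\E\big[(H\cdot X_T)^2\big]=\E\big[H^2\cdot\pb XX_T\big]
\end{equation}
and $H\cdot X\in\Htwo$ whenever the right-hand side is finite \cite[I.4.40]{JS03}. Second, integration by parts for $U=H\cdot S$ and $U'=H'\cdot S'$ reads
\begin{equation}\label{eq:parts}
UU'=(HU'_-)\cdot S+(H'U_-)\cdot S'+(HH')\cdot[S,S']
\end{equation}
\cite[I.4.45 and I.4.54]{JS03}. Third, if $b$ is a deterministic c\`adl\`ag function of finite variation with $b_0=0$, then every semimartingale $U$ satisfies
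\begin{equation}\label{eq:detparts}
U_-\cdot b=bU-b\cdot U
\end{equation}
\cite[I.4.49 b)]{JS03}. The last integrand is $b$ and not $b_-$; this accounts for the jumps of $b$.

\section{Elementary Iterated Integrals}\label{sec:iter}

From now on, $\X\subseteq\Htwo$ is a family such that \emph{$\pb XY$ is deterministic for all $X,Y\in\X$.}

\begin{definition}\label{def:iter}
Let $\I_0$ be the set of bounded $\F_0$-measurable random variables, regarded as processes that are constant in time, and put
\[
\I_{n+1}:=\{(fK_-)\cdot X:\ f\in\B,\ K\in\I_n,\ X\in\X\},\qquad n\ge0 .
\]
The members of $\I_n$ are the \emph{elementary iterated integrals} of order $n$. We write $\I:=\bigcup_{n\ge0}\I_n$.
\end{definition}

\begin{lemma}\label{lem:basic}
If $J\in\I_n$, $F\in\I_0$ and $b\in\B$, then $J\in\Htwo$, $FJ\in\I_n$ and $b\cdot J\in\I_n$.
\end{lemma}

\begin{proof}
For $n=0$ this is clear, because $b\cdot J=0$. Let $J=(fK_-)\cdot X$, where the assertions hold for $K$. Since $\pb XX$ is deterministic, Doob's inequality gives
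\begin{equation}\label{eq:bound}
\E\big[(fK_-)^2\cdot\pb XX_T\big]\le 4\,\E[K_T^2]\;\big(f^2\cdot\pb XX_T\big)<\infty ,
\end{equation}
so $J\in\Htwo$. Moreover, $FJ=(f(FK)_-)\cdot X$ and $b\cdot J=(bfK_-)\cdot X$.
\end{proof}

\begin{definition}\label{def:crp}
Let $\Je:=\Span\{J_T:\ J\in\I\}$, and let $\J_T$ be its closure in $L^2(\Omega,\F_T,\Pbb)$. The family $\X$ has the \emph{CRP} on $L^2(\Omega,\F_T,\Pbb)$ if $\J_T$ is the whole of this space.
\end{definition}

These are the notions of \cite[Definitions 3.1, 3.5 and 3.6]{DE16}. There the iterated integrals are extended to square integrable kernels before the closed linear hull is formed. The extension is defined by linearity and $L^2$-limits, so it leads to the same space $\J_T$.

\section{Compensated-Covariation Stability and Products of Iterated Integrals}\label{sec:algebra}

\begin{definition}
The family $\X$ is \emph{compensated-covariation stable} if $[X,Y]-\pb XY\in\X$ for all $X,Y\in\X$.
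\end{definition}

The proof takes place in the following space of processes:
\[
\A:=\Span\{gJ:\ g \text{ a deterministic c\`adl\`ag function on }[0,T],\ J\in\I\}.
\]
Here $gJ$ is the pointwise product. Since $g_T$ is a real number,
\begin{equation}\label{eq:terminal}
\{U_T:\ U\in\A\}=\Je .
\end{equation}

\begin{lemma}\label{lem:integrate}
Let $S$ be either a member of $\X$ or a deterministic c\`adl\`ag function of finite variation. Then $(fU_-)\cdot S\in\A$ for all $U\in\A$ and $f\in\B$.
\end{lemma}

\begin{proof}
By linearity we may take $U=gJ$. Note that $fg_-\in\B$. If $S\in\X$, then $(fg_-J_-)\cdot S\in\I$ by definition. If $S$ is deterministic of finite variation, then so is $b:=(fg_-)\cdot S$, and \eqref{eq:detparts} gives
\[
(fU_-)\cdot S=J_-\cdot b=bJ-b\cdot J .
\]
Here $bJ\in\A$ by definition, and $b\cdot J\in\I$ by Lemma \ref{lem:basic}.
\end{proof}

\begin{proposition}\label{prop:algebra}
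If $\X$ is compensated-covariation stable, then $\A$ is an algebra. Consequently, $\Je$ is an algebra.
\end{proposition}

\begin{proof}
As $\A$ is stable under multiplication by deterministic c\`adl\`ag functions, it suffices to show that $JJ'\in\A$ for $J\in\I_n$ and $J'\in\I_m$. We use induction on $n+m$. If $n=0$ or $m=0$, Lemma \ref{lem:basic} applies. Otherwise write $J=(fK_-)\cdot X$ and $J'=(f'K'_-)\cdot X'$ with $K\in\I_{n-1}$ and $K'\in\I_{m-1}$. By assumption, $[X,X']=Z+\pb X{X'}$ with $Z\in\X$. Hence \eqref{eq:parts} becomes
\begin{equation}\label{eq:product}
\begin{split}
JJ'={}&\big(f\,(KJ')_-\big)\cdot X+\big(f'\,(JK')_-\big)\cdot X'\\
&+\big(ff'\,(KK')_-\big)\cdot Z+\big(ff'\,(KK')_-\big)\cdot\pb X{X'} .
\end{split}
\end{equation}
The products $KJ'$, $JK'$ and $KK'$ belong to $\A$ by the induction hypothesis. By Lemma \ref{lem:integrate}, so do all four integrals. The assertion about $\Je$ follows from \eqref{eq:terminal}.
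\end{proof}

\section{The Chaotic Representation Property}\label{sec:crp}

Let $\mathbb F^\X=(\F^\X_t)_{t\in[0,T]}$ be the usual augmentation of the filtration generated by $\X$. The set of \emph{monomials} is
\[
\K:=\Big\{\prod_{i=1}^m X^i_{t_i}:\ m\ge0,\ X^1,\dots,X^m\in\X,\ t_1,\dots,t_m\in[0,T]\Big\},
\]
the empty product being $1$. A subset of $L^2$ is \emph{total} if its linear hull is dense. We can now prove the theorem of Di Tella and Engelbert \cite[Theorem 5.8]{DE16}.

\begin{theorem}\label{thm:main}
Let $\X\subseteq\Htwo(\mathbb F^\X)$ be compensated-covariation stable, with $\pb XY$ deterministic for all $X,Y\in\X$. If $\K$ is a total subset of $L^2(\Omega,\F^\X_T,\Pbb)$, then $\X$ has the CRP on $L^2(\Omega,\F^\X_T,\Pbb)$.
\end{theorem}

\begin{proof}
The algebra $\Je$ contains the bounded $\F^\X_0$-measurable variables, and it contains the increments $X_t-X_0=1_{(0,t]}\cdot X_T$ of every $X\in\X$. Given $M=\prod_{i=1}^mX^i_{t_i}\in\K$, put $B_k:=\{|X^i_0|\le k\text{ for all }i\}\in\F^\X_0$. Then
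\[
1_{B_k}M=1_{B_k}\prod_{i=1}^m\Big(1_{B_k}X^i_0+\big(X^i_{t_i}-X^i_0\big)\Big)\in\Je .
\]
Since $M\in L^2$ and $B_k\uparrow\Omega$, we have $1_{B_k}M\to M$ in $L^2$. Thus the closed linear space $\J_T$ contains the total set $\K$, and so it equals $L^2(\Omega,\F^\X_T,\Pbb)$.
\end{proof}

\section{Applications}\label{sec:appl}

In this section $\X$ is compensated-covariation stable with deterministic predictable covariations, but $\K$ is not assumed to be total.

\paragraph{Finite Expansions and Moments.}
In \cite[Corollary 4.5]{DE16}, the moments of $X_t-X_0$ are shown to be finite for $t<T$, provided that some $Y\in\X$ satisfies $\pb YY_s<\pb YY_T$ for all $s<T$. Neither restriction is needed.

\begin{corollary}\label{cor:moments}
\textnormal{(i)} Every product $\prod_{i=1}^m(X^i_{t_i}-X^i_0)$ with $X^i\in\X$ and $t_i\in[0,T]$ is a finite sum of terminal values of elementary iterated integrals of order at most $m$.

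\textnormal{(ii)} For every $J\in\I$, and in particular for $J=X-X_0$ with $X\in\X$, the variable $\sup_{t\le T}|J_t|$ has moments of all orders.
\end{corollary}

\begin{proof}
(i) Define $\A_n$ like $\A$, using only integrals of order at most $n$. The proof of Lemma \ref{lem:integrate} shows that $U\mapsto(fU_-)\cdot S$ maps $\A_n$ into $\A_{n+1}$. The induction based on \eqref{eq:product} therefore gives $\A_n\A_m\subseteq\A_{n+m}$. It remains to note that $1_{(0,t_i]}\cdot X^i\in\A_1$.

(ii) For every integer $p\ge1$ we have $(J_T)^p\in\Je\subseteq L^2$. Now apply Doob's inequality in $L^{2p}$.
\end{proof}

\paragraph{Necessity of the Totality Assumption.}
For $t\in[0,T]$, let $\Pol_t$ be the algebra generated by the bounded $\F_0$-measurable variables and the increments $X_s-X_0$, where $X\in\X$ and $s\le t$. We write $\cl$ for the closure in $L^2$.

\begin{proposition}\label{prop:converse}
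We have $\J_T=\cl(\Pol_T)$. In particular, if $\F_0$ is trivial, then $\K\subseteq L^2(\Omega,\F_T,\Pbb)$, and $\X$ has the CRP if and only if $\K$ is total in this space.
\end{proposition}

\begin{proof}
Proposition \ref{prop:algebra} gives $\Pol_T\subseteq\Je$. For the converse we show, by induction on the order of $J\in\I$, that $J_t\in\cl(\Pol_t)$ for all $t$. Order zero is clear, so let $J=(fK_-)\cdot X$.

Fix $s<u\le t$. The variable $\E[(X_u-X_s)^2\,|\,\F_s]=\pb XX_u-\pb XX_s$ is a constant. Hence multiplication by $X_u-X_s$ is a bounded operator from $L^2(\F_s)$ to $L^2(\F_t)$. It maps $\Pol_s$ into $\Pol_t$, so the induction hypothesis yields $K_s(X_u-X_s)\in\cl(\Pol_t)$.

If $f$ is continuous, the Riemann sums $\sum_jf(s_j)K_{s_j}(X_{s_{j+1}}-X_{s_j})$ over partitions of $[0,t]$ with mesh tending to zero converge to $J_t$ in $L^2$. This follows from \eqref{eq:isometry} and dominated convergence, since $\sup_s|K_s|\in L^2$. Thus $J_t\in\cl(\Pol_t)$. For general $f\in\B$, approximate $f$ by continuous functions in $L^2(\mathrm d\pb XX)$ and use \eqref{eq:isometry} and \eqref{eq:bound}.

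Finally, if $\F_0$ is trivial, the initial values are constants and $\Pol_T=\Span(\K)$.
\end{proof}

\section*{Conclusions}

The hypotheses of Theorem \ref{thm:main} have separate roles. Compensated-covariation stability keeps the third integral in \eqref{eq:product} inside $\A$. The determinism of the predictable covariations does the same for the fourth, and it makes the iterated integrals square integrable. Totality enters only in the last line of the proof. Since the theorem is obtained with its original hypotheses, the applications to L\'evy processes and to Gaussian and Poisson families in \cite[Sections 6 and 7]{DE16} can be based on the present proof without change.

\end{document}
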